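\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\NS{\operatorname{NS}}
\def\discr{\operatorname{discr}}
\def\dual{^\vee}
\def\ev{_{\mathrm{ev}}}
\def\ee{\mathbf e}
\def\CN{\mathcal N}
\def\XM{X_{\mathrm M}}
\def\XF{X_{\mathrm F}}

\title{972 conics in a smooth quartic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth spatial quartic over an algebraically closed field
contains at most $972$ irreducible conics, and we construct quartics in
characteristic~$3$ attaining this bound. Outside characteristic~$3$ the maximum
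is $960$, attained only by Mukai's quartic in characteristic~$29$. The complex
bound $800$ persists in all characteristics greater than~$120$.
\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

Over~$\C$, the successive records for the number of conics in a smooth quartic
surface were $352$ (Barth, Bauer~\cite{BB}), $432$ (Bauer~\cite{Bauer}), and
$800$ (Degtyarev~\cite{D800}). As observed by X.~Roulleau (see~\cite{D800}), the
last surface is Mukai's quartic
\[
\XM\colon\quad z_0^4+z_1^4+z_2^4+z_3^4+12z_0z_1z_2z_3=0.
\]
Later, Degtyarev~\cite{Dconics} showed, with the aid of a computer, that $800$
is the maximum over~$\C$. For lines, the problem is also settled in positive
characteristic, where the complex bound $64$ gives way to $112$
(see \cite{RS64,RS112,Dss}). We know of no such result for conics. In this note
we show that the record $800$ can be beaten, and we find the sharp bound valid
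over all fields.

Throughout, $X\subset\P^3$ is a smooth quartic over an algebraically closed
field of characteristic $p\ge0$.

\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
The quartic $X$ contains at most $972$ irreducible conics. This bound is
attained over every algebraically closed field of characteristic~$3$. If
$p\ne3$, then $X$ contains at most $960$ irreducible conics, with equality if
and only if $p=29$ and $X$ is projectively equivalent to~$\XM$.
\end{theorem}

As in \cite{D800,Dconics}, it is easier to count \emph{all} conics, including
pairs of intersecting lines. We denote their total number by $N(X)$.

\begin{theorem}[see \S\ref{proof.main}]\label{th.total}
One has $N(X)\le1158$, unless $p=3$ and $X$ is the Fermat quartic, for which
$N(X)=1680$. Furthermore, $N(X)\le960$ if $p\ne3,5$, and $N(X)\le800$ if $p=2$
or $p>120$.
\end{theorem}

For $p>120$ the last bound is sharp, as the reduction of~$\XM$ shows. It fails
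for $p=37$ (see Remark~\ref{rem.37}). We do not determine the maximum for each
individual prime $p<120$ other than $3$ and~$29$.

The reduction to a definite lattice follows~\cite{D800,Dconics}, and we use the
complex bound of~\cite{Dconics}. Lattices of small determinant are treated by
embedding them into Niemeier lattices; Lemma~\ref{lem.base} is an instance of a
criterion of Auel, Engel, Kedlaya, and Shaikh~\cite{AEKS}. For large
determinants, our principal tool is a version of the Rademacher--Zuckerman
formula~\cite{RZ}, which expresses the number of conics in terms of the short
vectors of the dual lattice. The only numerical input is a few values of two
rapidly convergent power series.

\section{The lattice of a quartic}\label{S.lattice}

All lattices are integral, except for duals~$K\dual$. The group
$\discr K:=K\dual\!/K$ carries its bilinear form (see~\cite{Nikulin}), and
$K\ev$ is the maximal even sublattice of~$K$. A positive definite lattice~$K$ is
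\emph{admissible} if it has no vectors of square $1$ or~$2$. We denote by $N(K)$
the number of its vectors of square~$3$. Two such vectors $v\ne\pm v'$ have
$v\cdot v'\in\{0,\pm1\}$. Hence, the linear programming bound of~\cite{DGS} gives
$N(K)\le16n(n+2)/(25-n)$ in rank $n\le24$; in particular,
\begin{equation}\label{eq.LP}
N(K)\le512,\ 646,\ 822\quad\text{for $n=16$, $17$, $18$, respectively}.
\end{equation}

\subsection{The lattice $L$}\label{s.L}
Let $S$ be an even hyperbolic lattice and $h\in S$, $h^2=4$. Define $L(S)$ as
the orthogonal projection to $h^\perp\otimes\mathbb Q$ of the sublattice
$\{x\in S\mid x\cdot h\in2\Z\}$, with the sign of the form reversed. The
projection of~$x$ has square $\frac14(x\cdot h)^2-x^2$. Thus, the square~$3$
vectors of $L(S)$ correspond to the classes $c\in S$ with $c^2=-2$, $c\cdot h=2$,
and $L(S)$ is admissible if and only if there is no $e\in S$ with
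$(e^2,e\cdot h)=(-2,0)$ or $(0,2)$.

For a smooth quartic, $L=L(X):=L(\NS(X))$ is admissible and $N(X)=N(L)$.
Conversely, if $L(S)$ is admissible and $S$ is the N\'eron--Severi lattice of a
$K3$-surface in characteristic $p\ne2$, then $h$, made nef by reflections and a
change of sign, embeds the surface as a smooth quartic
(Saint-Donat~\cite{SD}; see \cite[\S3]{Dss}).

\begin{theorem}[{Degtyarev \cite[Theorem 1.1]{Dconics}}]\label{th.C}
A smooth complex quartic with more than $736$ conics is projectively equivalent
to~$\XM$, and $N(\XM)=800$.
\end{theorem}

If $X$ is not supersingular, it lifts to characteristic~$0$ together with
$\NS(X)$ (see \cite[Corollary~4.2]{LM} and \cite[\S3]{Dss}), so that
$N(X)\le800$. \emph{From now on, $X$ is supersingular.} Then $\NS(X)$ is an even
hyperbolic lattice of rank~$22$ with discriminant group $(\Z/p)^{2\sigma}$,
$1\le\sigma\le10$, and, if $p=2$, all squares in $\NS(X)\dual$ are integers.
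These properties determine the lattice, and each pair $(p,\sigma)$ is realized by
a $K3$-surface (see \cite{RuS,Huybrechts}).

Let $p$ be odd. Then $L$ has rank~$21$ and $\discr L\cong(\Z/p)^{2\sigma}$. This
form is \emph{not neutral}, i.e., it has no isotropic subgroup of
order~$p^\sigma$, as there is no even unimodular lattice of signature $(1,21)$.
Furthermore, $\discr L\ev=\Z/4\oplus\discr L$. The first summand is generated by
the projection~$s$ of a class of degree~$1$, and $L=L\ev\cup(2s+L\ev)$. Thus, $L$
determines the pair $(\NS(X),h)$. The lines in~$X$ correspond to the vectors of
square~$\frac94$ in $s+L\ev$, and this coset has no vectors of square~$\frac14$.
The number $\ell$ of lines is at most~$112$, and $\ell=112$ only for the Fermat
quartic in characteristic~$3$ (see \cite{RS64,RS112}).

\subsection{Sections}\label{s.sections}
Still assuming $p$ odd, let $K_0:=L$. Inductively, choose a shortest vector
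$y_i\in K_{i-1}\dual\setminus0$ and put
\[
t_i:=y_i^2,\qquad K_i:=y_i^\perp\subset K_{i-1},\qquad
\text{so that}\quad\det K_i=t_i\det K_{i-1}.
\]
Since $K_i\dual$ is the projection of $K_{i-1}\dual$, we have
$t_{i+1}\ge\frac34t_i$. Since $pL\dual\subset L$, both $pt_1$ and $p^2t_1t_2$ are
integers. It follows that
\begin{equation}\label{eq.t}
t_1,t_2\ge1/p.
\end{equation}
If $t_1=1/p$, then $L=K_1\oplus\langle p\rangle$, the last summand being spanned
by~$py_1$. Let $\rho\ge0$ be the first index such that $t_{\rho+1}\ge1$. All
vectors of $L\dual$ of square less than~$1$ lie in the span of
$y_1,\dots,y_\rho$.

\begin{lemma}\label{lem.layer}
Let $2m_i:=N(K_{i-1})-N(K_i)$. If $t_i<1$, then $m_i\le22-i$ and
$m_i\le2t_i/(1-t_i)$. If $t_2\le\frac54$, then $m_2\le74$.
\end{lemma}

\begin{proof}
Put $b:=1/t_i$ and $m:=m_i$. A square~$3$ vector~$v$ has $|v\cdot y_i|\le1$. Let
$v_1,\dots,v_m$ be those with $v\cdot y_i=1$. Their projections to $y_i^\perp$
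lie in a space of dimension $21-i$ and have products $x_{jk}=v_j\cdot v_k-b$. If
$b>1$, these products are negative for $j\ne k$, whence $m\le22-i$. Besides,
$0\le\sum x_{jk}\le m(2+m(1-b))$.

Now, let $i=2$ and $\frac45\le b\le1$. We have $\sum x_{jk}\ge0$,
$\sum x_{jk}^3\ge0$, and $\sum x_{jk}^2\ge m^2(3-b)^2/19$. Hence,
\[
24m=\sum_{j,k}\bigl((x_{jk}+b)^3-(x_{jk}+b)\bigr)
\ge m^2\bigl(\tfrac3{19}b(3-b)^2+b^3-b\bigr).
\]
The last factor increases with~$b$ and exceeds $0.323$ at $b=\frac45$.
\end{proof}

\begin{lemma}\label{lem.lift}
Let $p$ be odd, and let $K\subset L$ be a primitive sublattice of rank~$19$ with
$\det K<p^2$. Then $K\cong L(X')$ for a smooth complex quartic~$X'$. In
particular, $N(K)\le800$.
\end{lemma}

\begin{proof}
Let $S\ni h$ be the primitive rank~$20$ sublattice of $\NS(X)$ with $L(S)=K$. For
each prime $q\ne p$, the lattice $S^\perp\otimes\Z_q$ is even of rank~$2$, its
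discriminant quadratic form is opposite to that of $S\otimes\Z_q$, and its
determinant is $|\det S|$ up to the square of a unit. The $p$-part of $\discr S$
has length at most~$1$. Hence, all conditions of \cite[Theorem~1.10.1]{Nikulin}
hold, and there is an even positive definite lattice of rank~$2$ whose
discriminant quadratic form is opposite to that of~$S$. Thus, $S$ embeds
primitively into the $K3$-lattice. The surjectivity of the period map and
\S\ref{s.L} complete the proof.
\end{proof}

\section{The construction}\label{S.construction}

\subsection{Characteristic $3$}\label{s.3}
The Fermat quartic $\XF$ in characteristic~$3$ has $\sigma=1$, and its $112$
lines form the generalized quadrangle of order $(3,9)$ (see~\cite{Dss}). Thus,
each line meets $30$ others, two intersecting lines lie in a plane section made
of four lines, and two skew lines have exactly $10$ common transversals. There
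are $112\cdot30/2=1680$ reducible conics, and we will see in Lemma~\ref{lem.3}
that there are no others.

Fix a plane section $l_1+l_2+l_3+l_4$ and put
\[
z:=l_1+l_2-l_3-l_4,\qquad S:=\{x\in\NS(\XF)\mid x\cdot z\in3\Z\}.
\]
We have $z\cdot h=0$, $z^2=-12$, and $z\cdot l_i=\mp3$. The sublattice $S\ni h$
has index~$3$, and $S\dual=\NS(\XF)\dual+\Z\frac z3$ satisfies
$3S\dual\subset S$. Hence, $S$ is the N\'eron--Severi lattice of a $K3$-surface
with $\sigma=2$. Since $L(S)\subset L(\XF)$ is admissible, this surface is a
smooth quartic~$X$.

Each of the $108$ lines $l\ne l_i$ in~$\XF$ meets exactly one of the~$l_i$. Thus,
$l\cdot z=1$ for $54$ of them and $l\cdot z=-1$ for the other~$54$. It follows
that $X$ has exactly four lines and six reducible conics $l_i+l_j$. The remaining
conics in~$S$ are the classes $l+l'$ with $l\cdot l'=1$, $l\cdot z=1$, and
$l'\cdot z=-1$. If $l$ meets, say, $l_1$, then $l'$ is a transversal other
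than~$l_1$ of either $l,l_3$ or $l,l_4$. Therefore, $X$ contains
\[
54\cdot(9+9)=972
\]
irreducible conics, and $N(X)=978$.

\subsection{Characteristic $29$}\label{s.29}
Consider the extended binary Golay code (see~\cite{CS}). Split each codeword into
its \emph{head}, the first $21$ coordinates, and its \emph{tail}, the last three.
Equip $\Z^{21}$ with the form $\frac12\sum x_ix_i'$, and let $V\subset\Z^{21}$
consist of the vectors~$x$ such that $x\bmod2$ is the head of a codeword with the
tail $000$ or~$110$. These heads form a self-orthogonal code of dimension~$10$.
Hence, $V$ is a lattice of determinant~$2$, and $x\in V$ has odd square if and
only if the tail is~$110$. The vector $y:=(3,1^{20})$ is primitive in $V\dual$
and has square~$\frac{29}2$. Put
\[
K_{29}:=y^\perp\subset V,\qquad L_{29}:=K_{29}\oplus\Z z,\quad z^2=29.
\]
Then $\det K_{29}=29$, and $L_{29}$ is admissible. Its square~$3$ vectors are the
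vectors $(\pm1^6,0^{15})\in y^\perp$ supported on the heads of the $56$ octads
with the tail~$110$. Sixteen of these octads contain the first position. Hence,
\[
N(L_{29})=40\cdot\tbinom63+16\cdot2\cdot5=800+160=960.
\]

Pick a vector $\xi=(1^3,-1^3,0^{15})$ supported on the head of an octad that has
the tail $101$ and does not contain the first position. Then $2\xi\in K_{29}$,
and $w:=2\xi+z$ is a characteristic vector of~$L_{29}$ with
$w^2=41\equiv1\bmod8$. Therefore, the extension~$S$ of
$-(L_{29})\ev\oplus\Z h$ by $\frac12w+\frac14h$ is an even hyperbolic lattice
with $\discr S\cong(\Z/29)^2$ and $L(S)=L_{29}$. We obtain a smooth quartic in
characteristic~$29$. A line would give a characteristic vector of square~$9$,
whereas each characteristic vector has square at least $z^2=29$. Thus, all $960$
conics are irreducible.

\begin{remark}\label{rem.37}
With $y=(3,3,1^{19})$ and $z^2=37$, the same construction gives a quartic in
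characteristic~$37$ with $28\cdot20+24\cdot10+4\cdot12=848$ irreducible conics.
\end{remark}

\section{Niemeier lattices}\label{S.Niemeier}

Let $K$ be admissible, and let $M$ be a positive definite lattice of rank
$23-\operatorname{rank}K$ with $\discr M\cong-\discr K$. Glue $K\oplus M$ to a
unimodular lattice~$U$, and then $U\ev\oplus\Z\hbar$, $\hbar^2=4$, to a Niemeier
lattice~$\CN$. The latter contains $u+\frac\epsilon2\hbar$ whenever $u\in U$ and
$\epsilon\equiv u^2\bmod2$. No root of~$\CN$ is orthogonal to both $M$
and~$\hbar$. By Venkov's theorem \cite[Chapter~18]{CS}, $\CN$ has $24\chi$
roots~$r$, and
\begin{equation}\label{eq.Venkov}
\sum_r(r\cdot x)^2=2\chi x^2\quad\text{for all }x\in\CN\otimes\mathbb Q.
\end{equation}
Here, $\chi=0$ for the Leech lattice and $\chi\ge2$ otherwise.

\begin{lemma}[{cf.\ \cite[Lemma 7.4]{AEKS}, \cite[Remark 2.3]{Kedlaya}}]\label{lem.base}
Let $e_1,\dots,e_k$, $k\le4$, be a basis of~$M$ with $e_1^2=2$, and put
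$e_0:=-e_1-\dots-e_k$. Let $\Sigma:=\sum_{i=0}^ke_i^2+2$ if exactly two of the
squares $e_i^2$ are odd, and $\Sigma:=\sum_{i=0}^ke_i^2+4$ otherwise. Then
$\Sigma>20$.
\end{lemma}

\begin{proof}
Choose integers $\epsilon_i\equiv e_i^2\bmod2$ with $\epsilon_1=0$,
$\sum\epsilon_i=2$, and $\sum(e_i^2+\epsilon_i^2)=\Sigma$. The vectors
$v_i:=e_i+\frac12\epsilon_i\hbar$ and $v_{k+1}:=-\hbar$ lie in~$\CN$ and sum up
to zero. Hence, $\sum_i(r\cdot v_i)^2\ge2$ for each root~$r$, and the inequality
is strict for $r=e_1$. By~\eqref{eq.Venkov}, $2\chi(\Sigma+4)>48\chi$.
\end{proof}

\begin{lemma}\label{lem.small}
If $p\ge5$, $\sigma=1$, $t_1<1$, and $16\le\det K_1\le32$, then $p=29$ and
$L\cong L_{29}$.
\end{lemma}

\begin{proof}
Write $t_1=j/p$, $j<p$, so that $D:=\det K_1=jp$. The orthogonal complement
of~$K_1$ is spanned by $z:=py_1$, $z^2=D$. Away from~$p$, the forms $\discr K_1$
and $\discr\Z z$ are opposite. At~$p$, their sum is $\discr L$, which is not
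neutral. Hence, $-\discr K_1$ is generated by an element of square $a/D$, where
$a$ is any integer such that $a\equiv1\bmod j$ and $a$ is a quadratic non-residue
modulo~$p$.

For each possible $D\ne29$, Table~\ref{tab.M} gives a lattice~$M$ with this
discriminant form and $\Sigma\le20$, contradicting Lemma~\ref{lem.base}. In terms
of the dual basis, the generator is $e_2^*+e_3^*$ for $D=20,21$, it is
$e_1^*+e_2^*$ for $D=22$, and it is $e_3^*$ otherwise.

\begin{table}[ht]
\caption{The lattices $M$ (with $e_1^2=2$)}\label{tab.M}
$\begin{array}{c|rrrrrrrrr}
D&17&19&20&21&22&23&26&28&31\\
p&17&19&5&7&11&23&13&7&31\\\hline
e_2^2&3&2&3&4&3&3&4&3&3\\
e_3^2&4&7&4&3&4&5&4&6&6\\
e_1\cdot e_2&-1&-1&-1&-1&0&-1&-1&-1&0\\
e_1\cdot e_3&-1&0&0&0&0&0&0&0&-1\\
e_2\cdot e_3&0&-1&0&0&-1&-1&-1&-1&-1\\\hline
a&5&3&13&13&19&5&7&5&6\\
\Sigma&16&20&18&18&18&18&20&20&20
\end{array}$
\end{table}

Let $D=29$, so that $L=K_1\oplus\langle29\rangle$. Take
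$M=\Z e\oplus(\Z f+\Z g)$ with $e^2=1$, $f^2=2$, $g^2=15$, $f\cdot g=-1$; here,
$a=2$. The roots $r_{22},r_{23}:=\frac12\hbar\pm e$ and $r_{24}:=f$ and the
vector $g':=g+\frac12f$ of square~$\frac{29}2$ are pairwise orthogonal.
By~\eqref{eq.Venkov}, each root is orthogonal to all but $4\chi-6$ roots. Hence,
at least $12\chi+18$ roots~$r$ are orthogonal to $r_{22},r_{23},r_{24}$, and
$r\cdot g'$ is a non-zero integer for each of them. Those with $r\cdot g'=1$ have
pairwise non-positive products and lie in an open half-space. Thus, they are
linearly independent, and there are at most $21$ of them. Now,
\eqref{eq.Venkov} gives
\[
29\chi\ge4(12\chi+18)-3\cdot42,
\]
so that $\chi=2$. Therefore, $\CN$ has $24$ orthogonal pairs of roots $\pm r_i$
and consists of the vectors $\frac12\sum x_ir_i$ with $x\bmod2$ in the Golay
code. The non-zero integers $r_i\cdot g'$, $i\le21$, have the sum of
squares~$29$; hence, they are $(3,1^{20})$ up to order and signs. Since
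$\hbar=r_{22}+r_{23}$ and the group $M_{24}$ is $4$-transitive, we conclude that
$K_1\cong K_{29}$.
\end{proof}

\begin{lemma}\label{lem.5}
If $p=5$ and $\sigma=2$, then $(t_1,t_2)\ne(\frac15,\frac15)$.
\end{lemma}

\begin{proof}
Otherwise, $L=K_2\oplus\langle5\rangle^2$, and $\discr K_2$ is the non-neutral
form on $(\Z/5)^2$. Let $M$ have the Gram matrix
\[
\left[\begin{smallmatrix}
2&-1&-1&-1\\-1&2&0&0\\-1&0&4&-1\\-1&0&-1&4
\end{smallmatrix}\right].
\]
This lattice is even of determinant~$25$. It has no even unimodular overlattice,
so $\discr M\cong-\discr K_2$. Since $\Sigma=20$, this contradicts
Lemma~\ref{lem.base}.
\end{proof}

\begin{lemma}\label{lem.3}
Let $p=3$. If $\sigma=1$, then $X\cong\XF$ and $N(X)=1680$. If $\sigma=2$ and
$t_1=\frac13$, then $L\cong L(S)$ for a lattice~$S$ as in \S\ref{s.3}.
\end{lemma}

\begin{proof}
Let $K:=L$, $k:=2$ in the former case and $K:=K_1$, $k:=3$ in the latter. Since
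$\discr L$ is not neutral, we can take $M=\Z a_1\oplus\dots\oplus\Z a_k$,
$a_i^2=3$. We have $r\cdot a_i\equiv\frac12r\cdot\hbar\bmod\Z$ for each root~$r$.
Hence,
\[
\textstyle\sum_i(r\cdot a_i)^2+\frac12(r\cdot\hbar)^2\ge1.
\]
By~\eqref{eq.Venkov}, $2\chi(3k+2)\ge24\chi$, so that $\chi=0$ and $U$ is the
shorter Leech lattice. Its automorphism group is transitive on the sublattices
$\Z a_1\oplus\Z a_2$, and its $4600$ minimal vectors form a spherical $7$-design
(see \cite[Chapters 10 and~14]{CS}).

Thus, for $\sigma=1$ the lattice~$L$ is unique, so it is $L(\XF)$. Then $X$ has
$112$ lines and $X\cong\XF$. Summing
$\bigl(1-(v\cdot a_1)^2\bigr)\bigl(1-(v\cdot a_2)^2\bigr)$ over the minimal
vectors~$v$, we get $N(L)-32=4600-3600+648$, i.e., $N(L)=1680$.

For $\sigma=2$, the lattice $L\cong K\oplus\Z a_3$ is the sublattice
$\{v\mid v\cdot a_3\in3\Z\}$ of $(\Z a_1\oplus\Z a_2)^\perp\cong L(\XF)$. The
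vector $a_3$ is the projection of a conic $l_1+l_2$, and this projection is
$\frac12z$ in the notation of \S\ref{s.3}.
\end{proof}

\section{Counting by short dual vectors}\label{S.count}

\subsection{The formula}\label{s.formula}
Let $E$ be an even positive definite lattice of rank $n=20$ or~$21$. Put
$A:=\discr E$, and denote by $A[c]$ its $c$-torsion. Let $\ee(x):=\exp(2\pi ix)$
and
\[
\kappa:=17-\frac n2,\qquad
\psi(u):=\frac{\pi^\kappa u^{\kappa-1}}{\Gamma(\kappa)},\qquad
\Phi(v):=\sum_{k\ge0}\frac{(\pi^2v/2)^k}{k!\,\kappa(\kappa+1)\cdots(\kappa+k-1)}.
\]
A \emph{term} is a pair $(y,k)\in E\dual\times\{0,1\}$ such that
$u:=\frac52-y^2-2k>0$. Its \emph{weight} is
$W:=2|A|^{-1/2}\,30^k\psi(u)$. For $\gamma\in A$, let
$\theta_\gamma(\tau):=\sum_{y\in\gamma+E}\ee(\frac12y^2\tau)$ and
\[
F_\gamma:=\theta_\gamma/\eta^{30}
=\sum_\nu F_\gamma(\nu)\,\ee\bigl(\tfrac12(\nu-\tfrac52)\tau\bigr),
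\]
where $\eta$ is the Dedekind function. For $\nu<4$, the coefficient
$F_\gamma(\nu)$ is the number of vectors of square~$\nu$ in $\gamma+E$ plus $30$
times the number of those of square $\nu-2$.

\begin{lemma}\label{lem.formula}
For $\nu\equiv\gamma^2\bmod2$, one has
\[
F_\gamma(\nu)=\sum_{(y,k)}W\sum_{c\ge1}c^{-\kappa}B_c\,
\Phi\bigl((2\nu-5)u/c^2\bigr),
\]
where the coefficients $B_c=B_c(\gamma,\nu,y,k)$ have the following properties:
\begin{enumerate}
\item $B_1=\ee(-\gamma\cdot y)$ and $|B_c|\le\varphi(c)|A[c]|^{1/2}$, where
$\varphi$ is Euler's function;
\item if $\xi\in A[c]$ and $c\xi^2\in2\Z$, and if $\xi$ either has order~$2$ or
is orthogonal to~$\gamma$, then $B_c=0$ unless $(y-\gamma)\cdot\xi\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]\in SL_2(\Z)$,
$c>0$. By Poisson summation,
\[
\theta_\gamma(g\tau)=(-i(c\tau+d))^{n/2}|A|^{-1/2}
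\sum_{\beta\in A}G_{\gamma\beta}\,\theta_\beta(\tau),
\]
where
\[
G_{\gamma\beta}=c^{-n/2}\sum_{x\in E/cE}
\ee\Bigl(\frac{a(x+\gamma)^2-2(x+\gamma)\cdot\beta+d\beta^2}{2c}\Bigr).
\]
Squaring the Gauss sum, we get $|G_{\gamma\beta}|^2\le|A[c]|$. For $\xi$ as
in~(2), the shift $x\mapsto x+c\xi$ multiplies the sum by
$\ee((\gamma-\beta)\cdot\xi)$.

Put $\mu:=\frac12(\nu-\frac52)$. The function $F_\gamma(\tau)\ee(-\mu\tau)$ has
period~$1$, and the vector $(F_\beta)$ transforms with weight $2-\kappa$. Since
$\kappa>2$, the series
\[
P(\tau):=\sum_g(c\tau+d)^{-2}F_\gamma(g\tau)\,\ee(-\mu\,g\tau),
\]
taken over the cosets of the stabilizer of~$\infty$, converges absolutely and
locally uniformly. The form $P\,d\tau$ descends to a holomorphic form on the
$j$-line; hence, its integral over a horizontal period vanishes. The trivial
coset contributes $F_\gamma(\nu)$. For each $c\ge1$, the other cosets unfold to
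$\varphi(c)$ integrals over a whole horizontal line. To evaluate them, write
$g\tau=a/c-1/(c^2w)$, $w:=\tau+d/c$, expand $\ee(\mu/c^2w)$ in a power series,
and use
\[
\int(-iw)^{-\lambda}\ee(-xw)\,dw=
\begin{cases}(2\pi)^\lambda x^{\lambda-1}/\Gamma(\lambda),&x>0,\\
0,&x\le0.\end{cases}
\]
Only the polar terms $30^k\ee(-\frac12u\tau)$ of the functions $F_\beta$ survive.
Each contributes $-Wc^{-\kappa}\Phi((2\nu-5)u/c^2)$ times a sum of $\varphi(c)$
numbers $G_{\gamma\beta}$, $\beta=y+E$, with factors of modulus~$1$. For $c=1$,
take $g\tau=-1/\tau$. Then $\tau^{-2}=-(-i\tau)^{-2}$ accounts for the minus
sign, and the sum is $\ee(-\gamma\cdot y)$.
\end{proof}

\subsection{The estimates}\label{s.estimates}
We apply Lemma~\ref{lem.formula} to $E=K\ev$, where $K$ is one of the following
odd lattices, and we fix the constants $\varepsilon,\zeta$ accordingly:
\begin{itemize}
\item $K=L$ and $p$ is odd; then $n=21$, $\varepsilon:=0.0023$, and
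$\zeta:=1.5$ for $p=3$, $\zeta:=0.11$ for $p\ge5$;
\item $K=K_1$, where $p\ge5$, $\sigma=1$, $t_1<1$, and $K_1$ is assumed odd; then
$n=20$, $\varepsilon:=0.004$, and $\zeta:=0$.
\end{itemize}
In both cases, $2|A|^{-1/2}=\delta:=(\det K)^{-1/2}$. Let $\omega\in A$ be the
class of the odd vectors of~$K$. Then $y\cdot\omega\in\Z$ if $y\in K\dual$ and
$y\cdot\omega\in\frac12+\Z$ otherwise. We write $\sum'$ and $\sum''$ for the sums
over the terms of these two kinds. For $0<u\le\frac52$, put
\[
f_+(u):=\Phi(u)+\tfrac1{64}\Phi(u/4)+\tfrac54\varepsilon,\qquad
f_-(u):=\Phi(-u)-\tfrac1{64}\Phi(-u/4)-\varepsilon.
\]

The function $\Phi$ is a rescaled Bessel function of order $\kappa-1$. Hence,
$\Phi(v)=\prod(1+v/v_i)$ with all $v_i>4$. It follows that, on $(0,\frac52]$, the
function $\Phi(-u)$ is positive and decreasing, and $\Phi(\lambda u)/\Phi(-u)$ is
increasing for each $\lambda>-1$. Table~\ref{tab.f} lists the values that we
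need, with $f_+$ rounded up and $f_-$ rounded down. Since $f_-(\frac52)>0$, we
conclude that $f_-$ is positive and decreasing, and that the ratios $f_+/f_-$ and
$\Phi(-u/2)/f_-$ are increasing.

\begin{table}[ht]
\caption{The values of $f_\pm$ and $\psi$}\label{tab.f}
$\begin{array}{c|ccccc|ccc}
&\multicolumn{5}{c|}{n=21}&\multicolumn{3}{c}{n=20}\\
u&1/2&11/10&3/2&11/6&5/2&5/4&3/2&5/2\\\hline
f_+&1.4686&2.2340&2.9243&3.6390&5.5567&2.3365&2.7347&5.0143\\
f_-&0.6606&0.3961&0.2737&0.1966&0.0925&0.3751&0.3034&0.1166\\
\psi&0.1308&&&165.99&913.96&&&1024.13
\end{array}$
\end{table}

\begin{lemma}\label{lem.estimates}
One has
\begin{align}
30&\ge\textstyle\sum'Wf_-(u)+\sum''Wf_-(u)-\zeta,\label{eq.a}\\
N(K)&\le\textstyle\sum'Wf_+(u)+\frac54\zeta.\label{eq.b}
\end{align}
If $K=L$, then the number of lines satisfies
\begin{equation}\label{eq.c}
\ell\ge\textstyle\sum'W\bigl(\pm\Phi(-u/2)-\varepsilon\bigr)
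-0.02\sum''W-\zeta,
\end{equation}
where the sign is $+$ if and only if $y\cdot s\in\Z$.
\end{lemma}

\begin{proof}
Take the real parts of the formulas for $F_0(2)=30$, $F_\omega(3)=N(K)$, and
$F_s(\frac94)=\ell$. We need to bound the contributions of $c\ge2$.

If $n=20$, then $A$ has length at most~$2$: its $p$-part has order~$p$, and $E$
has corank~$1$ in $L\ev$. Hence, $|A[c]|\le c^2$, so that
$2^{-\kappa}|B_2|\le\frac1{64}$ and
$\sum_{c\ge3}c^{-\kappa}|B_c|\le\sum_{c\ge3}\varphi(c)c^{-6}<\varepsilon$.

If $n=21$, put $b_c:=\varphi(c)\gcd(c,4)^{1/2}c^{-13/2}$. For $p\nmid c$ we have
$c^{-\kappa}|B_c|\le b_c$; here, $b_2=\frac1{64}$ and
$\sum_{c\ge3}b_c<\varepsilon$. For $p\mid c$ we have
$\delta c^{-\kappa}|B_c|\le b_c$, and Lemma~\ref{lem.formula}(2), applied to all
$\xi\in A[p]$, shows that $B_c=0$ unless the class of~$y$ lies in~$\Z/4$. The
only such terms are $(0,0)$, $(0,1)$, and $2\ell\le224$ terms with $u=\frac14$.
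The sum of $W/\delta$ over them is less than~$919$. The sum of~$b_c$ over
$p\mid c$ is less than $0.00162$ for $p=3$ and less than $0.000117$ for $p\ge5$.
Thus, the sum of $Wc^{-\kappa}|B_c|$ over all terms and all $c$ divisible by~$p$
is less than~$\zeta$.

Now, \eqref{eq.a} follows from $0<\Phi(-v)\le1$ for $0\le v\le\frac52$.
For~\eqref{eq.b}, observe that $\Phi(u/9)<\frac54$ and that the terms
of~$\sum''$ have $B_1=-1$, so that they can be dropped. For~\eqref{eq.c}, the
terms of~$\sum''$ have $B_1=\pm i$, whereas those of~$\sum'$ have $B_2=0$ by
Lemma~\ref{lem.formula}(2) with $\xi=\omega$.
\end{proof}

Combining \eqref{eq.a} and~\eqref{eq.b}, for each $x\ge0$ we obtain
\begin{equation}\label{eq.x}
N(K)\le30x+(x+\tfrac54)\zeta+\textstyle\sum'W\bigl(f_+(u)-xf_-(u)\bigr).
\end{equation}
If $x\ge f_+(u_0)/f_-(u_0)$, all terms with $u\le u_0$ can be dropped.

\begin{corollary}\label{cor.20}
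Let $p\ge5$, $\sigma=1$, $t_1<1$, and let $K_1$ be odd. Then
$D:=\det K_1\ge16$, and
\[
N(K_1)\le\begin{cases}187.5+4390/\sqrt D&\text{if }t_2\ge\frac54,\\
273+4050/\sqrt D&\text{if }t_2\ge1.\end{cases}
\]
\end{corollary}

\begin{proof}
The term $(0,0)$ of~\eqref{eq.a} gives $30\ge119/\sqrt D$. For the other
statements, use~\eqref{eq.x} with $x=6.25$ and $x=9.1$; only the term $(0,0)$
remains.
\end{proof}

Let $\vartheta(x):=\sum_{k\in\Z}\exp(-xk^2)$. By Poisson summation,
\begin{equation}\label{eq.theta}
\vartheta(3t)\le1.024/\sqrt t\quad\text{for }t\le\tfrac13.
\end{equation}

\begin{corollary}\label{cor.21}
Let $p$ be odd. Put $N_0:=339$ for $p=3$ and $N_0:=323$ for $p\ge5$. There is a
function~$G$ with $G(0)<4175$ and $G(\frac23)<255$ such that
\begin{equation}\label{eq.G}
N(L)\le N_0+p^{-\sigma}\Bigl(\sum_{y\in L\dual,\ y^2<1}G(y^2)-21\Bigr).
\end{equation}
Furthermore,
\begin{equation}\label{eq.Gauss}
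N(L)\le N_0+4175\,p^{-\sigma}\prod_{i=1}^\rho\vartheta(3t_i).
\end{equation}
\end{corollary}

\begin{proof}
Let $H:=f_+-10.7f_-$ and $G(t):=(\psi H)(\frac52-t)$. Then \eqref{eq.G}
is~\eqref{eq.x} with $x=10.7$ and $u_0=\frac32$, the summand $-21$ coming from
the term $(0,1)$.

We claim that $G(t)\le4175\exp(-3t)$ for $0\le t\le1$. Bounding the small
summands of~$f_\pm$ by means of $\Phi(\frac58)<1.59$ and $\Phi'(0)<0.76$, we get
\[
H'-0.8H\ge\bigl[\Phi'(u)-0.8\Phi(u)\bigr]
+10.7\bigl[\Phi'(-u)+0.8\Phi(-u)\bigr]-0.21.
\]
Both brackets decrease with~$u$: the first has negative Taylor coefficients, and,
for the second, $\Phi'$ is a positive multiple of the function~$\Phi$ with
$\kappa$ replaced by $\kappa+1$. The right hand side is positive at $u=\frac52$,
since
\[
\Phi'(\tfrac52)>3.45,\quad\Phi(\tfrac52)<5.53,\quad
\Phi'(-\tfrac52)>0.118,\quad\Phi(-\tfrac52)>0.104.
\]
As $\psi'/\psi\ge2.2$, the function $\psi H\exp(-3u)$ increases wherever it is
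positive, and the claim follows.

Finally, the vectors in~\eqref{eq.G} lie in a subgroup of $L\dual$ with
Gram--Schmidt squares $t_1,\dots,t_\rho$. The sum of $\exp(-3y^2)$ over this
subgroup is at most $\prod\vartheta(3t_i)$, because a shifted one-dimensional
Gaussian sum does not exceed the centered one.
\end{proof}

\section{The bounds}\label{S.bounds}

Recall that $X$ is supersingular. We abbreviate $N:=N(X)$.

\subsection{Characteristic $2$}\label{s.p2}
We show that $N\le672$, using the shadow of~$L$ as in~\cite{Elkies}. Put
$\delta:=(\det L)^{-1/2}$ and $q:=\exp(\pi i\tau)$. Let
$\theta_2,\theta_3,\theta_4$ be the Jacobi theta functions, and let
$\lambda:=\theta_2^4/\theta_3^4$. Since $L\dual$ lies in
$\NS(X)\dual+\Z\frac h2$, all squares in $L\dual$ are integers. Hence,
$\theta_L/\theta_3^{21}$ is a modular function for $\Gamma(2)$ bounded at the
cusps $\infty$ and~$0$, i.e., a polynomial $Q(\lambda)=\sum a_i\lambda^i$. The
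theta series of $L\dual$ and of the shadow of~$L$ are, respectively,
\[
\delta^{-1}\theta_3^{21}Q(1-\lambda)\quad\text{and}\quad
\delta^{-1}\textstyle\sum(-1)^ia_i\theta_2^{21-4i}\theta_4^{4i}.
\]
The latter series shows that $\deg Q\le5$. Its coefficients of $q^{1/4}$ and
$q^{5/4}$ give $a_5\le0$ and $2a_4+5a_5\ge0$. Thus, $a_4+a_5\ge a_4+2a_5\ge0$.
From $\theta_L=1+Nq^3+\dots$ we find
\[
a_0=1,\quad a_1=-\tfrac{21}8,\quad a_2=\tfrac{147}{64},\quad
a_3=(N-2912)/4096.
\]
Then $Q(1)=\delta$ gives $N=160+4096(\delta-a_4-a_5)$, and the coefficient of~$q$
in $\delta\theta_{L\dual}$ is $\frac34-6\delta-16(a_4+2a_5)\ge0$. Hence,
$\delta\le\frac18$ and $N\le672$.

\subsection{The case $p\ge3$, $\sigma\ge2$}\label{s.sigma2}
If $\rho\ge3$, then \eqref{eq.LP} and Lemma~\ref{lem.layer} give
$N\le822+2(21+20+19)=942$. Thus, let $\rho\le2$.

If $p^{\sigma-1}\ge7$, the product in~\eqref{eq.Gauss} is at most $1.05p$ by
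\eqref{eq.t} and~\eqref{eq.theta}. Hence, $N<950$.

If $p=5$ and $\sigma=2$, then $t_1\ge\frac25$ or $t_2\ge\frac25$ by
Lemma~\ref{lem.5}. The product is at most
$\vartheta(\frac35)\vartheta(\frac65)<3.71$, and $N<943$.

Let $p=3$ and $\sigma=2$. If $t_1=\frac13$, then, by Lemma~\ref{lem.3}, $X$ has
$978$ conics, of which $972$ are irreducible. Otherwise, the non-zero vectors
in~\eqref{eq.G} have square~$\frac23$. They are shortest vectors in a discrete
subgroup of a plane, so there are at most six of them. Hence,
$N\le339+\frac19(4175+6\cdot255-21)<971$.

\subsection{The case $p\ge7$, $\sigma=1$}\label{s.p7}
We show that $N<960$ unless $p=29$ and $L\cong L_{29}$. If $t_1\ge1$, then
$N\le323+4175/7<920$ by~\eqref{eq.Gauss}. Thus, let $t_1<1$. If $K_1$ is even,
then $N=2m_1\le42$. Otherwise, by Corollary~\ref{cor.20} and
Lemma~\ref{lem.small}, we can assume that $D:=\det K_1=p^2t_1\ge33$.

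Let $t_1<\frac34$, so that $m_1\le5$. If $t_2<\frac54$, then $\det K_2<p^2$, and
Lemmas \ref{lem.layer} and~\ref{lem.lift} give $N\le800+148+10=958$. If
$t_2\ge\frac54$, we use Corollary~\ref{cor.20}. For $D=33$ we have
$t_1=\frac3{11}$, $m_1=0$, and $N<952$. For $D\ge34$ we have $N<941+10$.

Let $\frac34\le t_1<1$, so that $m_1\le21$ and $D\ge42$. If $t_2<1$, then
$N\le800+40+42$ by the same two lemmas. If $t_2\ge1$, then $N<899+42$ by
Corollary~\ref{cor.20}.

\subsection{The case $p=5$, $\sigma=1$}\label{s.p5}
If $t_1<1$, then $\det K_1\le20$. By Corollary~\ref{cor.20} and
Lemma~\ref{lem.small}, $K_1$ is even, and $N\le42$. Since $\discr L$ is
anisotropic, $t_1\ne1$. Thus, we can assume that $t_1\ge\frac65$, and
\eqref{eq.Gauss} gives $N\le1158$. We show that at most $953$ conics are
irreducible.

The projections of the lines lie in a space of dimension~$21$ and have
square~$\frac94$. Their products are $-\frac34$ for intersecting lines and
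$\frac14$ for skew ones. Let $R$ be the number of reducible conics. The sum of
the squares of the entries of the Gram matrix is
$5\ell+\frac1{16}\ell^2+R\ge\frac1{21}(\frac94\ell)^2$. Hence,
\begin{equation}\label{eq.R}
R\ge\tfrac5{28}\ell^2-5\ell\ge10\ell-315.
\end{equation}
On the other hand, Lemma~\ref{lem.estimates} and the inequality $22.2f_->0.2$
give
\[
N-10\ell\le666+33.45\,\zeta+\textstyle\sum'W
\bigl(f_+(u)\mp10\,\Phi(-u/2)+10\varepsilon-22.2f_-(u)\bigr).
\]
We use Table~\ref{tab.f} and the values
\[
\Phi(-\tfrac14)>0.825,\qquad\Phi(-\tfrac{11}{20})<0.651,\qquad
\Phi(-\tfrac54)>0.3605.
\]
A term with $y^2\ge\frac75$ has $u\le\frac{11}{10}$ and is negative for either
sign. If $y^2=\frac65$, then $5y\in L\ev$, so that $y\cdot s\in\Z$. The upper
sign applies, and the term is negative since $f_+(\frac32)<3.58$. The terms
$(0,0)$ and $(0,1)$ also have the upper sign; they are less than $-14.3$ and
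$-16.7$, respectively. Thus, $N-10\ell<639$, and \eqref{eq.R} implies that
$N-R<954$.

\subsection{Large characteristics}\label{s.large}
Assume that $p>120$, i.e., $p\ge127$, and that $N>800$. We use \eqref{eq.LP} and
Lemma~\ref{lem.layer}. If $\rho\ge5$, then $N\le512+190$. If $\rho=4$ and
$t_i<0.9$ for some $i\le4$, then $m_i\le17$ and $N\le646+156-2=800$. Both cases
are thus excluded. By~\eqref{eq.Gauss}, we have
\[
\Pi:=p^{-\sigma}\prod_{i\le\rho}\vartheta(3t_i)>0.114.
\]
Using \eqref{eq.t}, \eqref{eq.theta}, and $t_{i+1}\ge\frac34t_i$, we exclude the
following cases as well:
\begin{itemize}
\item $\rho=4$ and all $t_i\ge0.9$, where $\Pi<3/p$;
\item $\rho\le3$ and $\sigma\ge2$, or $\rho\le1$, where $\Pi<1.24/\sqrt p$;
\item $\rho\le3$ and $t_1\ge\frac12$, where $\Pi<8/p$.
\end{itemize}
There remains the case $\sigma=1$, $\rho\ge2$, $t_1<\frac12$. Then $m_1\le1$ and
$N(K_2)\ge N-42>736$. By Lemma~\ref{lem.lift} and Theorem~\ref{th.C}, $K_2$ is
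the lattice of the complex quartic~$\XM$. Thus, $N(K_2)=800$ and $\det K_2=40$
(see~\cite{D800} or \S\ref{proof.main} below). Since $N>800$, one of $m_1,m_2$ is
positive, so one of $t_1,t_2$ is at least~$\frac13$. Then
$40=p^2t_1t_2\ge\frac13p$, which is a contradiction.

\subsection{Proof of Theorems \ref{th.main} and \ref{th.total}}\label{proof.main}
All upper bounds follow from \S\ref{s.L}, Lemma~\ref{lem.3}, and
\S\S\ref{s.p2}--\ref{s.large}. (Recall that $\XF$ has no irreducible conics.) The
values $972$ and $960$ are attained in Section~\ref{S.construction}. We have also
seen that, for $p\ne3$, a quartic with $960$ irreducible conics has $p=29$ and
$L\cong L_{29}$. It remains to show that this quartic is unique and is~$\XM$.

The lattice $L_{29}$ determines the pair $(\NS(X),h)$. Since $\sigma=1$, the
period of~$X$ is one of the two isotropic lines in $\discr\NS(X)$ over the ground
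field. The isometry of $L_{29}$ equal to $-1$ on $K_{29}$ and to $1$ on $\Z z$
takes $\frac12w$ to $\frac12w-2\xi$. Hence, it extends to an isometry of
$\NS(X)$ fixing~$h$. It has determinant $-1$ on the discriminant and, therefore,
interchanges the two lines. By the crystalline Torelli theorem~\cite{Ogus}, the
quartic is unique up to projective equivalence.

Consider the sublattice $K':=\{x\in K_{29}\mid x_1=0\}$. The functional $x_1$ is
a primitive vector of $K_{29}\dual$ of square $2-\frac{18}{29}=\frac{40}{29}$.
Hence, $\det K'=40$, and the orthogonal complement of $K'$ in $L_{29}$ is the
lattice $\langle1\rangle\oplus\langle40\rangle$ scaled by~$29$. We have
$N(K')=800$ by \S\ref{s.29}. By Lemma~\ref{lem.lift} and Theorem~\ref{th.C},
$K'$ is the lattice of the complex quartic~$\XM$.

Now, let $X$ be the reduction of $\XM$ modulo~$29$; it is smooth. Since
$12^4\equiv1\bmod29$, its Hasse invariant is
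\[
\sum_{k=0}^7\frac{(4k)!}{(k!)^4}\equiv1+24+26+24+6+18+4+13\equiv0\bmod29.
\]
Thus, $X$ has height at least~$2$ and Picard rank at least~$20$, so it is
supersingular. Specialization embeds $K'$ into $L=L(X)$. This embedding is
primitive, since the cokernel of specialization has no torsion prime to~$29$ and
$29\nmid\det K'$. It follows that $\sigma=1$ and that the orthogonal complement
of~$K'$ is a binary lattice~$B$ of determinant~$40$ scaled by~$29$. The form
$\discr B$ is determined by $\discr K'$; hence, it is the discriminant form of
$\langle1\rangle\oplus\langle40\rangle$.

There are four reduced binary lattices of determinant~$40$ with cyclic
discriminant group. Their generators have squares $\frac1{40}$, $\frac7{40}$,
$\frac{11}{40}$, $\frac{13}{40}$, and these forms are pairwise non-isomorphic, as
the squares of the units modulo~$40$ are $1$ and~$9$. Thus,
$B\cong\langle1\rangle\oplus\langle40\rangle$ and $t_1=\frac1{29}$. By
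Lemma~\ref{lem.small}, $L\cong L_{29}$, so that $X$ contains $960$ irreducible
conics. \qed

\end{document}
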